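\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\begin{document}
\title{Finite Type Invariants of Lens Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The finite type invariants of Goussarov and Habiro are the invariants of $3$-manifolds which behave polynomially under Borromean surgery.\\
We determine when two lens spaces, or two connected sums of lens spaces, have the same finite type invariants in all degrees and with coefficients in all Abelian groups. For $L(p,q)$ and $L(p,q')$, this happens if and only if the Dedekind sums $s(q,p)$ and $s(q',p)$ are equal and, modulo each prime power dividing $p$, the number $q'$ is congruent to $q$ or to $q^{-1}$.
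\end{abstract}
\maketitle

\section*{Introduction}

Goussarov and Habiro built a theory of finite type invariants of closed oriented $3$-manifolds on Matveev's Borromean surgery (\cite{Mat}, \cite{Gou}, \cite{Hab}, \cite{GGP}). A basic problem of this theory is to decide which manifolds these invariants tell apart (compare \cite[\S5.8]{LesII}).

For lens spaces, two partial answers are available. Bar-Natan and Lawrence showed in \cite{BNL} that the LMO invariant of $L(p,q)$ only depends on $p$ and on the Dedekind sum
\[
s(q,p)=\frac{1}{4p}\sum_{i=1}^{p-1}\cot\frac{\pi i}{p}\cot\frac{\pi iq}{p}.
\]
Together with the work of Moussard \cite{Mou}, this shows that invariants with \emph{rational} values do not separate rational homology spheres. On the other hand, invariants with \emph{torsion} values see a part of the Reidemeister torsion. This was announced by Cochran and Melvin for their theory \cite{CM}, and proved by Massuyeau for that of Goussarov and Habiro \cite{MasII}. These results leave open what the whole family of finite type invariants knows about a lens space. One cannot answer by computing a universal invariant, since the torsion of the groups in which it takes values is not known.

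We give the complete answer, for lens spaces and for their connected sums. Below, $v_\ell$ is the $\ell$-adic valuation.

\begin{theorem}
\label{th:main}
Let $M=\sharp_{i=1}^{n}L(p_i,q_i)$ and $M'=\sharp_{i=1}^{n'}L(p'_i,q'_i)$ be connected sums of oriented lens spaces, with all $p_i,p'_i\geq 2$. These three conditions are equivalent:
\begin{enumerate}
\item $f(M)=f(M')$ for every finite type invariant $f$ with values in any Abelian group;
\item $f(M)=f(M')$ for every finite type invariant $f$ with values in a cyclic group of prime power order;
\item $\sum_i s(q_i,p_i)=\sum_i s(q'_i,p'_i)$ and, for each prime $\ell$, there is a bijection $\pi:\{1,\dots,n\}\to\{1,\dots,n'\}$ such that, for all $i$,
\[
p'_{\pi(i)}=p_i\qquad\text{and}\qquad q'_{\pi(i)}\equiv q_i^{\pm1}\pmod{\ell^{v_\ell(p_i)}}.
\]
\end{enumerate}
\end{theorem}

\noindent
The bijection and the exponents may depend on $\ell$. They can be chosen independently of $\ell$ exactly when $M$ and $M'$ are diffeomorphic as oriented manifolds. The theorem is about invariants: we do not prove that condition 3 implies $Y_k$-equivalence for all $k$, and we prove nothing about the separation of integral homology spheres.

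The difficult implication is ``$3\Rightarrow2$''. It comes from a congruence property for Dehn twists along a torus. The congruence property of quantum representations plays a similar part in Funar's work \cite{Fun}, but ours has to be proved geometrically.\\

In \S\ref{sec:braids}, we fix a prime $\ell$ and introduce a notion of congruence between surgery presentations. We also turn any finite type invariant of $3$-manifolds into a Vassiliev invariant of embedded handlebodies.\\
In \S\ref{sec:lattices}, we show that congruent presentations with the same signature and the same linking form have the same invariants. The tools are strong approximation and the congruence subgroup property.\\
In \S\ref{sec:tori}, we produce congruent presentations of lens spaces, by means of the Schur--Zassenhaus theorem.\\
The invariants needed for ``$1\Rightarrow3$'' are constructed in \S\ref{sec:torsion}. Theorem \ref{th:main} is proved in \S\ref{sec:proof}, and \S\ref{sec:applications} draws some consequences.

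\section{Finite type invariants and pure braids}
\label{sec:braids}

Closed $3$-manifolds are connected and oriented. Framed links in $\Sp^3$ are ordered and oriented. For such a link $L$, we write $B_L$ for the linking matrix and $\Sp^3_L$ for the surgered manifold. For a group $G$, we write $\gamma_r(G)$ for the lower central series and $I\subset\Z[G]$ for the augmentation ideal. Functions on $G$ are extended linearly to $\Z[G]$.

\subsection{Review of finite type invariants}

A Borromean surgery is prescribed by a $Y$-graph. An invariant $f$ of closed $3$-manifolds, with values in an Abelian group, has \emph{degree at most $d$} if
\[
\sum_{S'\subset S}(-1)^{|S'|}f(M_{S'})=0
\]
whenever $S$ is a family of more than $d$ disjoint $Y$-graphs in a manifold $M$. The identity then also holds when each member of $S$ is a finite union of disjoint $Y$-graphs.

Let $P_n$ be the group of framed pure braids on $n$ strands. It is generated by the framing twists $g_{aa}$ and the standard clasps $g_{ab}$, $a<b$, and these form a basis of its abelianization. A \emph{cylinder} for a framed link $L$ is an embedded $D^2\times[0,1]$ which meets $L$ in vertical strands, with any orientations. If there are $n$ strands, we can insert $\beta\in P_n$ in the cylinder, and we get a framed link $L_\beta$. We will use three known facts.

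\begin{itemize}
\item[(F1)] A Borromean surgery reglues a genus $3$ handlebody by a diffeomorphism of its boundary acting trivially on homology \cite[Lemma 1, Remark 1]{MasI}. It preserves the homology and the linking form. Two rational homology spheres with isomorphic linking forms are related by Borromean surgeries \cite{Mat}.
\item[(F2)] Let $\mathcal Y$ be a class of manifolds modulo Borromean surgeries. The quotient of $\Z[\mathcal Y]$ by the above alternating sums with $|S|>d$ is finitely generated. Indeed, $Y$-graphs can be pushed into a collar of a fixed Heegaard surface. So this group is a quotient of $\Z[G]/I^{d+1}$, where $G$ is the group of homology cylinders modulo $Y_{d+1}$-equivalence, and $G$ is finitely generated (\cite{Gou}, \cite[\S8.5]{Hab}).
\item[(F3)] For $r\geq2$, a braid $\beta\in\gamma_r(P_n)$ is $C_r$-equivalent to the trivial one \cite[Theorem 5.4]{Hab}. Hence $\Sp^3_{L_\beta}$ is obtained from $\Sp^3_L$ by surgery on connected claspers with $r-1$ nodes, lying in the cylinder. In particular, it is obtained by Borromean surgeries inside the cylinder. If $r\geq d+2$, the invariants of degree at most $d$ do not change (\cite[\S8.4]{Hab}, \cite{GGP}).
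\end{itemize}

\subsection{Congruence of framed links}

Fix a prime $\ell$. For $k\geq2$, let $N_k(G)$ be the subgroup of $G$ generated by $\gamma_k(G)$ and by all the $\ell^k$-th powers. Every homomorphism $G\to G'$ maps $N_k(G)$ into $N_k(G')$. If $G$ is finitely generated, then $G/N_k(G)$ is a finite $\ell$-group.

By a \emph{slide} we mean a handle slide, a renumbering of the components, or a reversal of one of them. A sequence of slides on a link with $c$ components has a matrix $X\in GL_c(\Z)$, and it changes $B_L$ into ${}^tXB_LX$. Let $U$ be the two-component unlink with framings $+1$ and $-1$. The next definition combines the braid insertions of Stanford \cite{Sta} with congruences in the spirit of Fox and Lackenby \cite{Lac}.

\begin{definition}
A \emph{$k$-move} is the insertion of an element of $N_k(P_n)$ in a cylinder, for any $n$. Two framed links are \emph{$k$-related} if they are connected by isotopies and $k$-moves. They are \emph{$k$-congruent} if we also allow slides, and the addition or deletion of a split copy of $U$.
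\end{definition}

\noindent
The linking matrices of $k$-related links agree modulo $\ell^k$.

\begin{lemma}
\label{lem:local}
Let $L$ and $L'$ be $k$-related.
\begin{enumerate}
\item One passes from $L'$ to $L$ by simultaneous $k$-moves in disjoint cylinders.
\item If a slide turns $L'$ into $L'_1$, then some slide with the same matrix turns $L$ into a link which is $k$-related to $L'_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By an isotopy preserving the link, a cylinder can be shrunk into an arbitrarily small neighbourhood of an arc which meets the link in finitely many points. By general position, it can thus be moved off other cylinders, or off the band of a handle slide. Since the inverse of a $k$-move is a $k$-move, the first assertion follows by induction.

For the second one, only handle slides need an argument. Move the cylinders off the band. The slide then doubles some strands in each cylinder. Doubling strands along their framings is a homomorphism $P_n\to P_{n'}$, so it takes $N_k(P_n)$ into $N_k(P_{n'})$.
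\end{proof}

Say that $X\in GL_c(\Z)$ is \emph{admissible from $L$ to $L'$} if some sequence of slides with matrix $X$ turns $L$ into a link which is $k$-related to $L'$. By Lemma \ref{lem:local}, if $X$ is admissible from $L$ to $L'$ and $X'$ is admissible from $L'$ to $L''$, then $XX'$ is admissible from $L$ to $L''$. In a $k$-congruence, we can do all the additions of $U$ first and all the deletions last. So, two $k$-congruent links are connected by an admissible matrix once suitable numbers of copies of $U$ have been added to them.

\subsection{Embedded handlebodies}

Consider the $0$-framed closure of the trivial braid on $c\geq3$ strands. Let $V\subset\Sp^3$ be the union of the cylinder containing the braid, called the \emph{base}, and of $c$ thin handles around the closing arcs. Let $\mathcal E$ be the set of isotopy classes of orientation-preserving embeddings $e:V\to\Sp^3$. The image of the $c$ cores by $e$ is a framed link $L(e)$, with linking matrix $B(e)$. Conversely, an embedding is given by a framed link together with a cylinder which each component crosses once, upwards.

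Let $\mathcal G$ be the group of orientation-preserving diffeomorphisms of $\Sp^3$ which preserve $V$. It acts on $\mathcal E$ by precomposition. For $h\in\mathcal G$, acting on $H_1(V)=\Z^c$ by $h_*$, we have
\begin{equation}
\label{eq:action}
\Sp^3_{L(e\circ h)}\cong\Sp^3_{L(e)}\qquad\text{and}\qquad B(e\circ h)={}^th_*\,B(e)\,h_*.
\end{equation}
Indeed, surgery on the cores turns $V$ into a handlebody with the same meridians as the exterior of $V$, so that $h|_{\partial V}$ extends over it. Moreover, $B(e)$ is the matrix of the form $\lk(e(x),e(y))-\lk(x,y)$ on $H_1(V)$, and $h$ preserves linking numbers.

Sliding one handle over another gives an element of $\mathcal G$. So, the image of $\mathcal G$ in $GL_c(\Z)$ contains $SL_c(\Z)$. Let $W\in\mathcal G$ be the slide of the first handle over the second.

Let $e\in\mathcal E$, and let $O$ be a $(\pm1)$-framed unlink disjoint from $e(V)$. Surgery on a sublink $O'$ gives $\Sp^3$ again, with a new embedding $e_{O'}$. Let $\mathcal F_i\subset\Z[\mathcal E]$ be spanned by the sums $\sum_{O'\subset O}(-1)^{|O'|}e_{O'}$, where $O$ has at least $i$ components. This is the Vassiliev filtration, and it is clearly $\mathcal G$-invariant. The group $P_n$ is generated by full twists along horizontal discs. Therefore, inserting an element of $I^i\subset\Z[P_n]$ in a cylinder which avoids the base gives an element of $\mathcal F_i$.

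\begin{lemma}
\label{lem:unipotent}
For every $D\geq1$, the operator $(W-1)^{D^2}$ maps $\Z[\mathcal E]$ into $\mathcal F_D$.
\end{lemma}

\begin{proof}
The components of $O$ bound disjoint discs, which we may take transverse to the handles and disjoint from the base. Hence $\mathcal F_i$ is spanned by the insertions of $\beta_1-1,\dots,\beta_i-1$ in $i$ disjoint cylinders. Modulo $\mathcal F_{i+1}$, such an element is additive in each $\beta_a$. So, $\mathcal F_i/\mathcal F_{i+1}$ is spanned by alternating sums over $i$ sites, each of which is a crossing change or a framing twist. As usual, the class of such a sum only depends on its chord diagram, which records the positions of the sites along the handles. Indeed, two embeddings with the same diagram differ by further crossing changes and framing twists.

Call \emph{weight} of a diagram the number of chord ends on the second handle, where a framing twist counts for two. It is at most $2i$. Applying $W$ adds a strand of the first handle parallel to the second one. By additivity, $W$ sends a diagram to itself plus a sum of diagrams in which some ends have moved from the second handle to the first. So $W-1$ lowers the weight, and $(W-1)^{2i+1}\mathcal F_i\subset\mathcal F_{i+1}$. Finally, $\sum_{i<D}(2i+1)=D^2$.
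\end{proof}

\subsection{From $3$-manifolds to handlebodies}

A crossing change usually alters the homology of the surgered manifold, and a finite type invariant gives no control on this. We thus restore the linking matrix before doing surgery. Fix a symmetric integer matrix $B'$ of size $c$. For $e\in\mathcal E$, insert in the base the braid
\[
s(e)=\prod_{a\leq b}g_{ab}^{\,B'_{ab}-B(e)_{ab}}\in P_c ,
\]
the factors being in a fixed order. The resulting link has linking matrix $B'$. Given an invariant $f$ of $3$-manifolds, let $\tilde f(e)$ be the value of $f$ on the surgery along this link.

\begin{proposition}
\label{prop:extension}
If $f$ has degree at most $d$, then $\tilde f$ vanishes on $\mathcal F_D$, where $D=(d+1)^2$.
\end{proposition}

\noindent
It will be essential that $D$ depends neither on $c$ nor on $B'$. We start with an algebraic lemma.

\begin{lemma}
\label{lem:PBW}
Let $P=P_n$ and $P'=\gamma_2(P)$. Let $F$ be a function from $P'$ to an Abelian group, which factors through $P'/\gamma_{d+2}(P)$ and vanishes on the $(d+1)$-th power of the augmentation ideal of $\Z[P']$. Then $F$ extends to a function on $P$ which vanishes on $I^D\subset\Z[P]$.
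\end{lemma}

\begin{proof}
Let $J_w\subset\Z[P']$ be the ideal generated by the products $(x_1-1)\cdots(x_r-1)$, with $x_i\in\gamma_{n_i}(P)$, $n_i\geq2$ and $\sum n_i\geq w$. For $w\leq0$, put $J_w=\Z[P']$. If $w=D$, then either $r>d$ or some $n_i\geq d+2$. So $F(J_D)=0$.

Number the generators $g_{ab}$ as $g_1,\dots,g_m$. Every element of $P$ can be written uniquely as $x\,g_1^{n_1}\cdots g_m^{n_m}$ with $x\in P'$, and we give it the value $F(x)$. Call \emph{factor} an element $g_a^{\pm1}-1$. Call a product of factors \emph{ordered} if the indices $a$ do not decrease. The extended function vanishes on $\Z[P']\cdot z$ for each nonempty ordered product $z$. The ideal $I^D$ is spanned by products of at least $D$ factors. So, it is enough to prove the following claim: \emph{if $z$ is a product of $r$ factors, then $J_w\,z$ lies in a sum of groups $J_{w+r-r'}\,z'$, where $z'$ is an ordered product of $r'\leq r$ factors.}

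We use induction on $r$, and then on the number of inversions of $z$. Two adjacent factors in the wrong order are exchanged by
\[
(x-1)(y-1)=(y-1)(x-1)+([x,y]-1)\big(1+(y-1)+(x-1)+(y-1)(x-1)\big).
\]
The element $[x,y]-1\in J_2$ is then moved to the left by
\[
(g-1)\,j=(gjg^{-1})(g-1)+(gjg^{-1}-j).
\]
For $j\in J_u$, we have $gjg^{-1}\in J_u$ and $gjg^{-1}-j\in J_{u+1}$. Each resulting term has fewer factors, or as many factors and fewer inversions. The sum of the index of $J$ and of the number of factors has not decreased. This proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:extension}]
Take $e\in\mathcal E$ and braids $\beta_1,\dots,\beta_D$ in disjoint cylinders avoiding the base. Put $L=L(e)$ in bridge position, so that these cylinders and the base stand side by side in a horizontal slab, with all the maxima above it and all the minima below it. The slab contains $n$ vertical strands. For $\beta\in P=P_n$, let $s(\beta)$ be the braid on the strands of the base defined like $s(e)$, but from the linking matrix of $L_\beta$. We must show that $(\beta_1-1)\cdots(\beta_D-1)$ is killed by the function
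\[
\varphi(\beta)=f\big(\Sp^3_{L_{\beta s(\beta)}}\big).
\]
We prove that $\varphi(I^D)=0$.

Identify $P/P'$ with the group of symmetric tensors in $\Z^n\otimes\Z^n$. The generator $g_{aa}$ goes to $e_a\otimes e_a$, and $g_{ab}$ goes to $\pm(e_a\otimes e_b+e_b\otimes e_a)$, with the sign $+$ when the two strands have the same direction. The change in the linking matrix caused by $\beta$ is the image of its class $[\beta]$ under the map induced by $\Z^n\to\Z^c$, which sends a strand to its component. The kernel of $\Z^n\to\Z^c$ is spanned by the vectors $\delta=e_a-e_b$, where $a$ and $b$ are the feet of an upper or of a lower bridge. So, the kernel $\mathcal K$ of the map on symmetric tensors is spanned by the elements
\[
\delta\otimes\delta,\qquad e_a\otimes e_a-e_b\otimes e_b,\qquad\delta\otimes e_i+e_i\otimes\delta\quad(i\neq a,b).
\]
Up to sign, these are the classes of the following braids: a full turn of the bridge; opposite framing twists on its two feet; a tour of the bridge around the strand $i$. Each of these braids is absorbed by the upper tangle, or by the lower one. Thus $\mathcal K$ is spanned by the classes of some braids $u_i$ and $v_j$ such that $L_{u_i\beta}=L_\beta=L_{\beta v_j}$ for all $\beta$.

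The map $\beta\mapsto[\beta s(\beta)s(1)^{-1}]$ is a homomorphism $P/P'\to\mathcal K$, and $P/P'$ is free Abelian. Hence there are homomorphisms $\alpha_i,\alpha'_j:P\to\Z$ such that
\[
t(\beta)=\prod_iu_i^{\alpha_i(\beta)}\cdot\beta\,s(\beta)\cdot\prod_jv_j^{\alpha'_j(\beta)}\cdot s(1)^{-1}
\]
always lies in $P'$. For $x\in P'$, set $F(x)=f(\Sp^3_{L_{xs(1)}})$, so that $\varphi=F\circ t$. By (F3), Lemma \ref{lem:PBW} applies, and we extend $F$ to $P$ with $F(I^D)=0$.

In $t(\beta)$, each term other than $\beta$ has the form $g^{\alpha(\beta)+a}$, where $g$ and $a$ are fixed and $\alpha:P\to\Z$ is a homomorphism. Modulo $I^D$, this term is $\sum_{r<D}\binom{\alpha(\beta)+a}{r}(g-1)^r$. Recall that if a function $P\to\Z$ kills $I^{r+1}$ and another function kills $I^{r'+1}$, then their product kills $I^{r+r'+1}$. Expanding, we write $\varphi$ as a finite sum of functions $\psi(\beta)\,F(x\beta y)$. Here, $x\in I^{r_1}$, $y\in I^{r_2}$, $r=r_1+r_2<D$, and $\psi:P\to\Z$ kills $I^{r+1}$. Since $\beta\mapsto F(x\beta y)$ kills $I^{D-r}$, each of these functions kills $I^D$.
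\end{proof}

\section{Invariants of congruent presentations}
\label{sec:lattices}

\subsection{Review of integral lattices}

Let $B$ be a nondegenerate symmetric integer matrix. We write $O(B)$ and $O_\ell(B)$ for its isometry groups over $\Z$ and over the ring $\Z_\ell$ of $\ell$-adic integers. The determinant and the spinor norm give a homomorphism
\[
\kappa:O_\ell(B)\longrightarrow\{\pm1\}\times\Q_\ell^\times/(\Q_\ell^\times)^2 ,
\]
which sends the reflection in a vector $x$ to $(-1,{}^txBx)$. We need four classical results.

\begin{itemize}
\item[(A1)] Two such matrices which present isomorphic linking forms become isometric over $\Z$ after adding diagonal entries $\pm1$ (\cite{KP}, \cite{Wal}, \cite{Dur}).
\item[(A2)] If $B$ is indefinite of rank at least $3$, the closure of $O(B)$ in $O_\ell(B)$ contains the kernel of $\kappa$ (strong approximation, \cite[104:4]{OM}).
\item[(A3)] For $\ell$ odd, $O_\ell(B)$ is generated by reflections \cite[92:4]{OM}.
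\item[(A4)] For $c\geq3$, the normal closure in $SL_c(\Z)$ of the $m$-th power of an elementary matrix $1+E_{ab}$ is the kernel of $SL_c(\Z)\to SL_c(\Z/m)$ \cite{Men}.
\end{itemize}

\subsection{The comparison result}

\begin{proposition}
\label{prop:comparison}
Given integers $d\geq0$ and $j,p\geq1$, there is an integer $k$ with the following property. Let $L$ and $L'$ be $k$-congruent framed links such that:
\begin{enumerate}
\item $\Sp^3_L$ and $\Sp^3_{L'}$ have first homology of order $p$ and isomorphic linking forms;
\item $B_L$ and $B_{L'}$ have the same signature;
\item $B_{L'}$ is a block sum of matrices with cyclic cokernels.
\end{enumerate}
Then $f(\Sp^3_L)=f(\Sp^3_{L'})$ for every $\Z/\ell^j$-valued invariant $f$ of degree at most $d$.
\end{proposition}

\begin{proof}
Let $D=(d+1)^2$. Choose $K>D$ such that $m=\ell^K$ satisfies
\begin{equation}
\label{eq:binomial}
\binom{m}{i}\equiv0\pmod{\ell^j}\qquad\text{for }1\leq i\leq D^2.
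\end{equation}
We show that $k=K+v_\ell(p)+2$ works.

\emph{Step 1: stabilization.} Choose positive integers $u$, prime to $\ell$, which represent the finitely many classes of $\Z_\ell^\times/(\Z_\ell^\times)^2$. For each of them, take a multiple $y$ of $\ell^k$ with $y\equiv1\pmod u$, and put $z=(y^2-1)/u$. Start from the unlink with framings $u$ and $z$, and insert $g_{12}^y$. This $k$-move gives a link $E_u$ with linking matrix $\mat uyyz$, of determinant $-1$. So, $E_u$ presents a homology sphere $\Sigma_u$.

By (F1), $\Sigma_u$ is obtained from $\Sp^3$ by Borromean surgeries. For any $M$, the value of $f$ on the connected sum of $M$ with $a$ copies of $\Sigma_u$ is therefore a linear combination of the $\binom ai$ with $i\leq d$. By (\ref{eq:binomial}), this value is the same for $a=0$ and for $a=m$. We may thus add $m$ split copies of each $E_u$ to both $L$ and $L'$. This changes neither the hypotheses nor the values of $f$.

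Next, add copies of $U$ so that there is an admissible matrix $X$ from $L$ to $L'$. The matrices $B=B_L$ and $B'=B_{L'}$ now have the same size and the same signature. By (A1), after adding the same number (at least two) of further copies of $U$ to both links, there is $X_0\in GL_c(\Z)$ with ${}^tX_0BX_0=B'$.

\emph{Step 2: we can arrange that $X\equiv X_0\pmod m$.} The matrix $B_1={}^tXBX$ is congruent to $B'$ modulo $\ell^k$. Hence $C=B_1^{-1}B'$ is an $\ell$-adic matrix congruent to $1$ modulo $\ell^{K+2}$, and it is self-adjoint for $B_1$. The binomial series gives a self-adjoint square root $C^{1/2}\equiv1\pmod m$. Then $\hat X=XC^{1/2}$ satisfies ${}^t\hat XB\hat X=B'$. Put
\[
g=X_0^{-1}\hat X\in O_\ell(B').
\]

Let $R_u$ be the diagonal matrix which reverses the first component of one copy of $E_u$ in $L'$. It is admissible from $L'$ to $L'$, because $E_u$ is $k$-related to an unlink, and the unknot is invertible. Modulo $m$, it agrees with the reflection $r_u\in O_\ell(B')$ in the corresponding basis vector, and $\kappa(r_u)=(-1,u)$. These values generate the subgroup of index $2$ of the target of $\kappa$ where the spinor norm has even valuation.

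Suppose that some element of $O_\ell(B')$ has a spinor norm of odd valuation. Then so does some element of $O(B')$. For $\ell=2$, take the reflection in the sum of two basis vectors given by split $(+1)$-framed unknots. For $\ell$ odd, (A3) provides a reflection in a primitive vector $x$ whose norm has an odd valuation $v$. This vector spans an orthogonal summand over $\Z_\ell$, so that $\Z/\ell^v$ is a direct summand of the cokernel of $B'$. By hypothesis 3, the determinant of one of the blocks has valuation $v$. The isometry which is $-1$ on this block and $1$ on the others has this determinant as its spinor norm.

Consequently, $g=g_0\,g_1\,r$ with $g_0\in O(B')$, with $g_1\in\ker\kappa$, and with $r$ a product of reflections $r_u$. By (A2), $g_1$ is congruent modulo $m$ to some $g_2\in O(B')$. Let $R$ be the product of the $R_u$ which corresponds to $r$. Then $XR^{-1}$ is admissible from $L$ to $L'$, and it is congruent modulo $m$ to the integral isometry $X_0g_0g_2$. We rename these two matrices $X$ and $X_0$.

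\emph{Step 3: conclusion.} Slides with matrix $X$ turn $L$ into a link $L_1$ which is $k$-related to $L'$. By Lemma \ref{lem:local}, $L_1$ and $L'$ differ by $k$-moves in disjoint cylinders. Choose a base away from these cylinders. We get $e_1,e'\in\mathcal E$ with $L(e_1)=L_1$ and $L(e')=L'$. Set
\[
\mathcal V=\Z[\mathcal E]\big/\big(\mathcal F_D+\ell^j\,\Z[\mathcal E]\big).
\]
By (\ref{eq:binomial}), and since $k\geq K>D$, every element of $N_k(P_n)$ is congruent to $1$ modulo $I^D+\ell^j\Z[P_n]$. Thus $e_1=e'$ in $\mathcal V$.

By Lemma \ref{lem:unipotent} and (\ref{eq:binomial}), $W^m$ acts trivially on $\mathcal V$. So does its normal closure in $\mathcal G$. The matrix $X^{-1}X_0$ is congruent to $1$ modulo $m\geq4$, so it has determinant $1$. By (A4), it equals $h_*$ for some $h$ in this normal closure. Hence $e_1\circ h=e'$ in $\mathcal V$. By (\ref{eq:action}), the link $L(e_1\circ h)$ presents $\Sp^3_L$, and its linking matrix is ${}^tX_0BX_0=B'$.

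Define $\tilde f$ with this matrix $B'$. It factors through $\mathcal V$ by Proposition \ref{prop:extension}. The braids $s(e_1\circ h)$ and $s(e')$ are trivial, so that
\[
f(\Sp^3_L)=\tilde f(e_1\circ h)=\tilde f(e')=f(\Sp^3_{L'}).\qedhere
\]
\end{proof}

\section{Links on parallel tori}
\label{sec:tori}

\subsection{Words of Dehn twists}

Split $\Sp^3$ into a lower solid torus, a product $T^2\times[0,1]$ and an upper solid torus. Let $e_1$ and $e_2$ now denote the longitude and the meridian of the lower solid torus, so that $H_1(T^2)=\Z^2$. We orient them so that a curve $u$ and a curve $v$ on a higher level have linking number $u_1v_2$. Put
\[
\langle u,v\rangle=u_1v_2-u_2v_1\qquad\text{and}\qquad\tau_u(v)=v+\langle u,v\rangle u .
\]
Thus $\tau_{e_1}=\mat1101$ and $\tau_{e_2}=\mat10{-1}1$.

A \emph{word} is an expression $w=t_{c_1}^{\varepsilon_1}\cdots t_{c_n}^{\varepsilon_n}$, with $c_i\in\Z^2$ primitive and $\varepsilon_i=\pm1$. It defines a framed link $L(w)$. Its components are the simple curves $c_1,\dots,c_n$, placed on increasing levels, and the framing of $c_i$ is the surface framing minus $\varepsilon_i$. Set
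\[
A(w)=\tau_{c_1}^{\varepsilon_1}\cdots\tau_{c_n}^{\varepsilon_n},\qquad G(w)=\mat0{-1}10A(w),\qquad\epsilon(w)=\sum_i\varepsilon_i .
\]

Surgery on such a component is a Dehn twist. A curve $v$ is pushed down through the level of $t_c^\varepsilon$ by sliding it over $c$ at each intersection point, and it becomes $\tau_c^\varepsilon(v)$. (The sign can be checked on the linking matrices.) In particular, the meridian $e_1$ of the upper solid torus becomes $A(w)e_1$. So, if $G(w)=\mat abpd$ with $p>0$, then $\Sp^3_{L(w)}$ is $L(p,\pm a)$, with a sign which only depends on conventions. Condition 3 of Theorem \ref{th:main} is unchanged when all the $q_i$ and $q'_i$ change sign. We may therefore assume that
\begin{equation}
\label{eq:lens}
\Sp^3_{L(w)}=L(p,a).
\end{equation}

\subsection{The signature of a word}

Recall from \cite{RG} the Rademacher function $\Phi:SL_2(\Z)\to\Z$. For $G=\mat abcd$, it equals $b/d$ if $c=0$, and
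\[
\Phi(G)=\frac{a+d}{c}-12\sign(c)\,s(a,|c|)
\]
otherwise. If $c(G)$ denotes the lower left entry, then
\begin{equation}
\label{eq:cocycle}
\Phi(GG')=\Phi(G)+\Phi(G')-3\sign\big(c(G)\,c(G')\,c(GG')\big).
\end{equation}
The abelianization $SL_2(\Z)\to\Z/12$, normalized by $\tau_{e_1}\mapsto1$, sends $G$ to $\Phi(G)-3$ when $c(G)>0$. Its reductions modulo $3$ and $4$ factor through $SL_2(\Z/3)$ and $SL_2(\Z/4)$. The next lemma is a version for words of a formula which can be found in \cite{KM}.

\begin{lemma}
\label{lem:signature}
If $w$ is a word in $t_{e_1}^{\pm1}$ and $t_{e_2}^{\pm1}$, the signature of $B_{L(w)}$ satisfies
\[
3\sgn B_{L(w)}=-2\epsilon(w)-\Phi(G(w)).
\]
\end{lemma}

\begin{proof}
We first compute the determinant. Write $B_{L(w)}=N+R$, where $R_{ij}=c_{i,2}\,c_{j,1}$ has rank at most one. Then $N$ is upper triangular, with $N_{ii}=-\varepsilon_i$ and $N_{ij}=\langle c_i,c_j\rangle$ for $i<j$. Put $v_n=e_1$, and $v_{i-1}=\tau_{c_i}^{\varepsilon_i}(v_i)=v_i+z_ic_i$ with $z_i=\varepsilon_i\langle c_i,v_i\rangle$. Then $(Nz)_i=-\langle c_i,e_1\rangle=c_{i,2}$. It follows that
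\[
\det B_{L(w)}=\det N\cdot\Big(1+\sum_jc_{j,1}z_j\Big)=\prod_i(-\varepsilon_i)\cdot c(G(w)),
\]
since $1+\sum_jc_{j,1}z_j$ is the first coordinate of $v_0=A(w)e_1$.

The lemma holds for the empty word. Appending $t_{e_1}^\varepsilon$ adds a block $(-\varepsilon)$ to the linking matrix, and adds $\varepsilon$ to $\Phi$. This preserves the formula. Now append $t_{e_2}^\varepsilon$, and let $c$ and $c'$ be the old and the new lower left entries. They are not both zero. By the determinant formula, the signature changes by $-\varepsilon\sign(cc')$. By (\ref{eq:cocycle}), $\Phi$ changes by $-2\varepsilon+3\varepsilon\sign(cc')$. Again, the formula is preserved.
\end{proof}

\subsection{A congruence property}

Identify two words $w$ and $w'$ when $L(uwv)$ and $L(uw'v)$ are $k$-congruent for all words $u$ and $v$. Let $\Gamma_k$ be the quotient monoid. In $\Gamma_k$, we have $t_{-c}=t_c$ and
\begin{equation}
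\label{eq:relations}
t_c^{\varepsilon}t_c^{-\varepsilon}=1,\qquad t_c^{\varepsilon}\,t_v=t_{\tau_c^\varepsilon(v)}\,t_c^{\varepsilon}.
\end{equation}
The second relation is given by the slides described above. For the first one, slide one of the two parallel components over the other, so that it becomes a $0$-framed meridian. Slides over this meridian split the pair off as a Hopf link with framings $(0,0)$ or $(0,1)$. In the presence of one copy of $U$, such a Hopf link slides to a second copy (see \cite[Chapter I]{Kir}).

So, $\Gamma_k$ is a group. By (\ref{eq:relations}), $t_{e_1}$ and $t_{e_2}$ satisfy the braid relation. We get a homomorphism to $\Gamma_k$ from the braid group
\[
\mathcal B=\langle\, t_{e_1},t_{e_2}\mid t_{e_1}t_{e_2}t_{e_1}=t_{e_2}t_{e_1}t_{e_2}\,\rangle .
\]
The map $A:\mathcal B\to SL_2(\Z)$ is onto, $\epsilon:\mathcal B\to\Z$ is the abelianization, and $w\,t_c\,w^{-1}=t_{A(w)c}$ in $\Gamma_k$. The following lemma is the geometric heart of the paper.

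\begin{lemma}
\label{lem:SZ}
If two primitive vectors $c$ and $c'$ agree modulo $\ell^{k+1}$, then $t_c=t_{c'}$ in $\Gamma_k$.
\end{lemma}

\begin{proof}
We first treat the case where $c=(n,m)$ and $c'=(n,m')$, with $n$ prime to $\ell$ and $m\equiv m'\pmod{\ell^k}$. We may assume $n>0$. The layer of $T^2\times[0,1]$ containing our component is $\mathbf A\times\Sp^1$, where $\mathbf A$ is an annulus with core $e_2$. Let $\mathcal A$ be the $n$-strand braid group of $\mathbf A$, and let $\mathcal P$ be its pure subgroup. Let $\rho\in\mathcal A$ rotate $n$ equidistant points of the core by one $n$-th of a turn. The curves $c$ and $c'$ are the closures of $\rho^m$ and $\rho^{m'}$.

The group $\bar{\mathcal A}=\mathcal A/N_k(\mathcal P)$ is an extension of the symmetric group by a finite $\ell$-group $\bar{\mathcal P}$. The element $z=\rho^n$ is central in it, and $z^{\ell^k}=1$. Take $n^*$ with $nn^*\equiv1\pmod{\ell^k}$, and put $\rho_0=\rho z^{-n^*}\in\bar{\mathcal A}$. The elements $\rho_0^m$ and $\rho_0^{m'}$ have order $n$, and both project to $n$-cycles. After conjugating the first one, they project to the same $n$-cycle $\sigma$. They then generate two complements to $\bar{\mathcal P}$ in the preimage of $\langle\sigma\rangle$. As $n$ is prime to $\ell$, the Schur--Zassenhaus theorem says that these complements are conjugate under $\bar{\mathcal P}$. Each of them has a single element above $\sigma$, so $\rho_0^m$ and $\rho_0^{m'}$ are conjugate. Since $z^{n^*m}=z^{n^*m'}$, the elements $\rho^m$ and $\rho^{m'}$ are conjugate in $\bar{\mathcal A}$ too.

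Thus $\rho^m$ is conjugate in $\mathcal A$ to $\rho^{m'}\beta$, for some $\beta\in N_k(\mathcal P)$. Hence $c$ is isotopic, within its layer, to the closure of $\rho^{m'}\beta$. The annulus $\mathbf A$ extends downwards to a meridian disc, which we take transverse to the components on the lower levels. This inclusion induces a homomorphism from $\mathcal P$ to the framed pure braid group of the thickened disc. So, removing $\beta$ is a $k$-move. It produces the curve $c'$, with a framing congruent to $nm-1$, and hence to $nm'-1$, modulo $\ell^k$. A $k$-move on one strand corrects the framing. This proves that $t_c=t_{c'}$.

Conjugating by $\mathcal B$, we deduce that $t_c=t_{c'}$ whenever $c'-c$ is a multiple of $\ell^kh$, for some primitive $h$ with $\langle c,h\rangle$ prime to $\ell$. In the general case, choose $h$ with $\langle c,h\rangle=1$. The vector $c''=c+\ell^kh$ is primitive, and $t_{c''}=t_c$. Moreover, $c''-c'=\ell^kh'$ with $h'\equiv h\pmod\ell$. So $\langle c',h'\rangle$ is prime to $\ell$, and this remains true if $h'$ is divided by the gcd of its coordinates. Hence $t_{c''}=t_{c'}$.
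\end{proof}

\begin{proposition}
\label{prop:congruence}
Let $w,w'\in\mathcal B$ satisfy $\epsilon(w)=\epsilon(w')$ and $A(w)\equiv A(w')\pmod{\ell^{k+2}}$. Then $L(w)$ and $L(w')$ are $k$-congruent.
\end{proposition}

\begin{proof}
For an integer $N$, let $\mathcal R(N)$ be the kernel of $\mathcal B\to SL_2(\Z/N)$. Take $N=\ell^{k+1}$. By Lemma \ref{lem:SZ}, the image of $\mathcal R(N)$ in $\Gamma_k$ commutes with $t_{e_1}$ and $t_{e_2}$. So, it is enough to show that $w^{-1}w'\in[\mathcal B,\mathcal R(N)]$. There is an exact sequence, natural in $N$:
\[
H_2\big(SL_2(\Z/N)\big)\longrightarrow\mathcal R(N)/[\mathcal B,\mathcal R(N)]\overset{\epsilon}{\longrightarrow}\Z .
\]
Since $w^{-1}w'$ lies in $\mathcal R(\ell N)\cap\ker\epsilon$, it suffices to see that the map
\[
H_2\big(SL_2(\Z/\ell N)\big)\longrightarrow H_2\big(SL_2(\Z/N)\big)
\]
is zero. By a theorem of Beyl \cite{Bey}, its target is $\Z/2$ if $4$ divides $N$, and is trivial otherwise. This settles the case where $\ell$ is odd.

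For $\ell=2$, the kernel of $SL_2(\Z/2N)\to SL_2(\Z/N)$ is the module of traceless matrices modulo $2$. Its three nonzero nilpotent elements form a basis, which $SL_2(\Z/2)$ permutes transitively. So, its group of coinvariants is $\Z/2$. Both $SL_2(\Z/2N)$ and $SL_2(\Z/N)$ have abelianization $\Z/4$. The five-term exact sequence thus contains
\[
H_2\big(SL_2(\Z/2N)\big)\longrightarrow H_2\big(SL_2(\Z/N)\big)\longrightarrow\Z/2\longrightarrow0 .
\]
The middle group has order $2$, so the first map is zero.
\end{proof}

\section{Invariants from the Reidemeister torsion}
\label{sec:torsion}

The finite type properties of the torsion were studied in \cite{MasII}. We need a weaker statement, but for all finite homology groups, so we give a direct proof.

Let $N>1$ be a power of $\ell$, and let $\zeta=e^{2\pi i/N}$. Let $M$ be a rational homology sphere with linking form $\lambda_M$, and let $\chi:H_1(M)\to\Z/N$ be onto. The Reidemeister torsion $\tau(M,\chi)\in\Q(\zeta)$ is defined up to sign and up to powers of $\zeta$. We set it to $0$ if the twisted homology does not vanish. Put
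\[
T(M,\chi)=|1-\zeta|^4\,|\tau(M,\chi)|^2 .
\]
Let $x_\chi\in H_1(M)$ be defined by $\lambda_M(x_\chi,-)=\chi/N$, and put $\lambda(M,\chi)=\lambda_M(x_\chi,x_\chi)$.

Take a Heegaard splitting $M=H\cup H'$. The meridians of $H$ give relators $r_1,\dots,r_g$ in $\pi_1(H')=\langle x_1,\dots,x_g\rangle$. Let $y_1,\dots,y_g$ be the cores of $H$ dual to these meridians. If $\chi(x_1)$ and $\chi(y_1)$ are nonzero, then
\begin{equation}
\label{eq:torsion}
\tau(M,\chi)=\frac{\det\big(\partial r_a/\partial x_b\big)_{a,b\geq2}}{(\zeta^{\chi(x_1)}-1)(\zeta^{\chi(y_1)}-1)},
\end{equation}
where the Fox derivatives are evaluated at $\zeta^\chi$ (see \cite[Chapter II]{Tur}).

\begin{lemma}
\label{lem:torsion}
If two rational homology spheres have the same finite type invariants, then their families of pairs $\big(T(M,\chi),\lambda(M,\chi)\big)$, indexed by the surjections $\chi$ onto $\Z/N$, agree up to order.
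\end{lemma}

\begin{proof}
Let $S$ be a family of disjoint $Y$-graphs in $M$. Choose $H$ to be a boundary connected sum of their regular neighbourhoods and of one more handlebody $H_0$, whose homology maps onto $H_1(M)$. As $N$ is a prime power, we can take $y_1$ in $H_0$, and choose $x_1$, so that $\chi(y_1)$ and $\chi(x_1)$ generate $\Z/N$. Then (\ref{eq:torsion}) shows that $T(M,\chi)$ belongs to $\Z[\zeta]$.

By (F1), surgery on one of the graphs replaces the three corresponding relators by relators with the same abelianizations. So $\chi$ is defined on each $M_{S'}$, and $\lambda(M_{S'},\chi)$ does not depend on $S'$. Each row of the matrix in (\ref{eq:torsion}) depends on at most one graph, and surgery on this graph changes it by a multiple of $1-\zeta$. Expand the determinant and its conjugate by multilinearity. We find that, modulo $(1-\zeta)^r$, the number $T(M_{S'},\chi)$ is a polynomial of degree less than $r$ in the indicator variables of the subset $S'$.

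The group $Z=\Z[\zeta]/(1-\zeta)^r$ is a finite $\ell$-group. Hence the augmentation ideal of $(\Z/\ell^j)[Z]$ is nilpotent, say of index $\nu$. If a $Z$-valued function is a sum $\sum_\mu\mu\,z_\mu$ over monomials $\mu$ in the indicator variables, its image in this group ring is $\prod_\mu\big(1+\mu\,([z_\mu]-1)\big)$. So, composing $T(M_{S'},\chi)$ with any function $Z\to\Z/\ell^j$ gives a polynomial of degree at most $\nu r$.

Now fix a class in $Z$ and an element of $\Q/\Z$. Count modulo $\ell^j$ the surjections $\chi$ for which $T$ and $\lambda$ take these values, and set this count to $0$ on manifolds which are not rational homology spheres. We have just shown that this is a finite type invariant. The lemma follows by taking $r$ and $j$ large.
\end{proof}

\section{Proof of the classification theorem}
\label{sec:proof}

We first prove ``$1\Rightarrow3$''. The Casson--Walker invariant of rational homology spheres has degree $2$, by Lescop's sum formula \cite{LesI}. It is additive under connected sum, and its value on $L(p,q)$ is a fixed nonzero multiple of $s(q,p)$ \cite{Wk}. This gives the equality of the Dedekind sums. Also, $|H_1(M)|=|H_1(M')|$, since this number has degree $0$.

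Fix $N=\ell^v>1$, and apply (\ref{eq:torsion}) to the standard Heegaard splitting of $M$. The matrix of Fox derivatives is diagonal. Its $i$-th entry is $p_i$ if $\chi$ vanishes on the $i$-th summand, and is $0$ otherwise. So, $\tau(M,\chi)\neq0$ exactly when $\chi$ is supported on a single summand $L(p_i,q_i)$. Such a $\chi$ is given by an index $i$ with $N\mid p_i$ and by a unit $a$ modulo $N$. It takes the values $a$ and $\pm aq_i$ on the two cores of this summand, whose linking number is $1/p_i$. Hence
\[
|\tau(M,\chi)|=\frac{|H_1(M)|}{p_i\,|\zeta^a-1|\,|\zeta^{aq_i}-1|}\qquad\text{and}\qquad\lambda(M,\chi)=\pm\frac{a^2q_i\,p_i}{N^2},
\]
where the sign only depends on conventions.

The numbers $|\zeta^b-1|$, for $b\in(\Z/N)^\times/\{\pm1\}$, are multiplicatively independent, and their squares all have the same norm (see \cite[\S8.1]{Was}). So $T(M,\chi)$ determines $p_i$, and then the unordered pair of classes $\{\pm a,\pm aq_i\}$. Consider only those $i$ with $v_\ell(p_i)=v$. For them, $\lambda(M,\chi)$ also determines the product $a\cdot aq_i$ modulo $N$. Therefore the pair $\{a,aq_i\}$ is determined up to a common sign, and so is $q_i$ modulo $N$, up to inversion. Each index $i$ contributes the same number of characters.

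By Lemma \ref{lem:torsion}, for every prime $\ell$, the manifolds $M$ and $M'$ thus have the same family of pairs $\big(p_i,\{q_i,q_i^{-1}\}\bmod\ell^{v_\ell(p_i)}\big)$, where $i$ runs over the indices with $\ell\mid p_i$. As each $p_i$ has a prime factor, the families $(p_i)$ and $(p'_i)$ also agree. This is condition 3.\\

We now prove ``$3\Rightarrow2$''. The $\ell$-primary part of the linking form of $L(p,q)$ only depends, up to isomorphism, on $p$ and on $q^{\pm1}$ modulo $\ell^{v_\ell(p)}$. So, condition 3 implies that $M$ and $M'$ have isomorphic linking forms.

Let $f$ be a $\Z/\ell^j$-valued invariant of degree at most $d$. Let $k$ be given by Proposition \ref{prop:comparison} for $p=|H_1(M)|$, and put $N=\ell^{k+2}$. We may renumber the summands of $M'$, and replace some of the $q'_i$ by their inverses. So, we assume that $p'_i=p_i$ and that $q'_i\equiv q_i\pmod{\ell^{v_\ell(p_i)}}$. By the Chinese remainder theorem, there are matrices
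\[
G_i=\begin{pmatrix}a_i&b_i\\p_i&d_i\end{pmatrix},\qquad G'_i=\begin{pmatrix}a'_i&b'_i\\p_i&d'_i\end{pmatrix}
\]
in $SL_2(\Z)$ such that $a_i\equiv q_i$ and $a'_i\equiv q'_i$ modulo $p_i$, while $a'_i\equiv a_i$ and $d'_i\equiv d_i$ modulo $N\ell^{v_\ell(p_i)}$. Then $G'_i\equiv G_i\pmod N$. Put $\delta_i=\Phi(G'_i)-\Phi(G_i)$. Since the sums of the Dedekind sums agree,
\[
\sum_i\delta_i=\sum_i\frac{(a'_i-a_i)+(d'_i-d_i)}{p_i}.
\]
This integer lies in $N\Z_\ell$, so it is a multiple of $N$.

Multiplying $G'_i$ on the right by $\tau_{e_1}^{Nr}$ keeps $a'_i$, $p_i$ and the class of $G'_i$ modulo $N$, and it adds $Nr$ to $\delta_i$. Now, $\delta_i$ modulo $12$ is the image of $G_i^{-1}G'_i$ in the abelianization of $SL_2(\Z)$. It is therefore a multiple of $\gcd(N,12)$. So, we can first arrange that each $\delta_i$ is a multiple of $12$. The sum of the $\delta_i$ is then a multiple of both $12$ and $N$. By one more change of $G'_1$, we make this sum vanish while keeping $12\mid\delta_1$.

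Choose $w_i,w'_i\in\mathcal B$ with $G(w_i)=G_i$ and $G(w'_i)=G'_i$. Since $12\mid\delta_i$, we have $\epsilon(w_i)\equiv\epsilon(w'_i)\pmod{12}$. The element $(t_{e_1}t_{e_2})^6$ lies in the kernel of $A$ and has exponent sum $12$, so we can assume that $\epsilon(w_i)=\epsilon(w'_i)$. Let $L$ be the split union of the links $L(w_i)$, and let $L'$ be that of the links $L(w'_i)$. By (\ref{eq:lens}), they present $M$ and $M'$. By Proposition \ref{prop:congruence}, they are $k$-congruent. By Lemma \ref{lem:signature} and the equality $\sum_i\delta_i=0$, their linking matrices have the same signature. The blocks of $B_{L'}$ have cyclic cokernels. Proposition \ref{prop:comparison} now gives $f(M)=f(M')$.\\

Finally, we prove ``$2\Rightarrow1$''. The indicator function of a class $\mathcal Y$ modulo Borromean surgeries has degree $0$. So, condition 2 puts $M$ and $M'$ in the same class $\mathcal Y$. If an invariant of degree at most $d$ separates them, then $M-M'$ is nonzero in the finitely generated group of (F2). Some homomorphism from this group to a group $\Z/\ell^j$ does not kill it. Extended by zero outside $\mathcal Y$, this homomorphism is a finite type invariant which contradicts condition 2. Theorem \ref{th:main} is proved.

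\section{Applications}
\label{sec:applications}

For a single summand, Theorem \ref{th:main} reads as follows.

\begin{corollary}
\label{cor:lens}
The lens spaces $L(p,q)$ and $L(p',q')$ have the same finite type invariants if and only if $p=p'$, $s(q,p)=s(q',p)$, and $q'\equiv q^{\pm1}$ modulo each prime power dividing $p$.
\end{corollary}

When every $p_i$ is a prime power, the bijections given by condition 3 for the various primes can be merged into a single one. Hence:

\begin{corollary}
Finite type invariants classify the connected sums of lens spaces of prime power orders, up to orientation-preserving diffeomorphism.
\end{corollary}

\begin{example}
The lens spaces $L(25,4)$ and $L(25,9)$ have the same LMO invariant \cite{BNL}, but they are separated by a finite type invariant with values in some $\Z/5^j$.
\end{example}

For other orders, the theorem measures exactly how far the invariants are from being complete.

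\begin{corollary}
If $p$ has $r$ distinct prime factors, then at most $2^{r-1}$ oriented lens spaces have the same finite type invariants as $L(p,q)$. This bound is attained for every $r\geq1$.
\end{corollary}

\begin{proof}
By Corollary \ref{cor:lens}, there are at most $2^r$ choices of exponents for $q'$, and opposite choices give the same oriented manifold. For the second assertion, let $p$ be a product of $r$ distinct primes congruent to $1$ modulo $4$. There are $2^r$ square roots $q$ of $-1$ modulo $p$. Each of them satisfies $q^{-1}\equiv-q$, so that $s(q,p)=0$. Any two of them are equal or inverse modulo each prime factor of $p$. They give $2^{r-1}$ pairwise non-homeomorphic lens spaces with the same finite type invariants.
\end{proof}

\begin{example}
For $p=65$, the last proof gives $L(65,8)$ and $L(65,18)$. In a connected sum, the bijection itself may have to depend on the prime. For instance, no finite type invariant separates
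\[
L(12,1)\,\sharp\,L(12,11)\qquad\text{from}\qquad L(12,5)\,\sharp\,L(12,7).
\]
Both sums of Dedekind sums vanish, and the summands are matched in the given order modulo $4$, and in the opposite order modulo $3$.
\end{example}

\end{document}
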